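\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\vd}{\,\md}
\newcommand{\me}{\mathrm{e}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
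\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\one}{\mathbf{1}}

\title[A Schauder estimate with finite moments]{A Schauder estimate for stochastic PDEs with coefficients in stochastic H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Schauder estimate and unique solvability for parabolic stochastic PDEs whose coefficients lie, like the free terms, in H\"older spaces with values in $L^q(\Omega)$, $q<\infty$. The solution keeps the full H\"older regularity but loses moments. We determine the admissible range of moments exactly, apart from its endpoint.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{chief}
\md u=(\cL u+f)\vd t+(\cM^k u+g^k)\vd w^k_t,\qquad u(\cdot,0)=0,
\end{equation}
in $\Q_T=\R^n\times[0,T]$, where
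\[
\cL u=a^{ij}u_{ij}+b^iu_i+cu,\qquad \cM^ku=\si^{ik}u_i+\nu^ku,
\]
and $u_i$, $u_{ij}$ are derivatives in $x$. The $w^k$ are independent Wiener processes on a stochastic basis $(\Omega,\mathcal F,(\mathcal F_t),\Prob)$ with the usual conditions. All random fields are predictable, and $\si^i,\nu,g$ are $\ell^2$-valued. We always assume that $a$ is symmetric and that, for some $\lambda>0$,
\begin{equation}\label{parab}
2a-\si\si^*\ge\lambda I\quad\text{on }\Q_T\times\Omega .
\end{equation}

Krylov \cite{Kr} developed the $L^p$-theory of \eqref{chief} and asked for a sharp $C^{2+\al}$-theory. After work of Rozovskii \cite{Roz} and Mikulevicius \cite{Mik} on special cases, Du and Liu \cite{DL1,DL2} gave such a theory in H\"older spaces with values in $L^q_\om=L^q(\Omega)$. It treats free terms and coefficients differently. The free terms need only finitely many moments, whereas the H\"older norms of the coefficients must be bounded by a constant for all $\om$. This excludes, for example, $a=(2+\sin\xi)I$ with $\xi$ a fractional Brownian field of index $\al$. Localisation does not help there, since $\xi$ is not of class $C^\al$ on any ball.

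Our aim is to place the coefficients in the same scale of spaces as the free terms. We use the notion of solution and the spaces of \cite{DL1}.

\begin{definition}
A predictable field $u$ is a \emph{quasi-classical solution} if, for some $\ga\ge2$, each $u(\cdot,t)$ is twice strongly differentiable as a map from $\R^n$ to $L^\ga_\om$, and the integral form of \eqref{chief} holds almost surely for each $(x,t)$.
\end{definition}

Fix $\al\in(0,1)$. For $1\le q<\infty$ put
\[
|h|_{0;q}=\sup_{x,t}\|h(x,t)\|_{L^q_\om},\qquad
[h]_{\al;q}=\sup_{t,\,x\ne y}\frac{\|h(x,t)-h(y,t)\|_{L^q_\om}}{|x-y|^\al},
\]
and $|h|_{j;q}=\sum_{i\le j}|D^ih|_{0;q}$, $|h|_{j+\al;q}=|h|_{j;q}+[D^jh]_{\al;q}$. The corresponding spaces are denoted by $C^\be_x(\Q_T;L^q_\om)$. The norm $|h|_{(2+\al,\al/2);q}$ of $C^{2+\al,\al/2}_{x,t}(\Q_T;L^q_\om)$ contains in addition the $\al/2$-H\"older seminorm of $D^2h$ in $t$. By $|h|_{\be;\infty}$ we mean the supremum over $(t,\om)$ of the classical $C^\be_x$-norm.

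In this notation, the theorem of Du and Liu \cite[Theorems 1.1 and 1.2]{DL1}, proved in full in \cite{DL2}, assumes
\begin{equation}\label{DLhyp}
|a|_{\al;\infty}+|b|_{\al;\infty}+|c|_{\al;\infty}+|\si|_{1+\al;\infty}+|\nu|_{1+\al;\infty}\le K.
\end{equation}
It states that, for $2\le q<\infty$, problem \eqref{chief} has a unique quasi-classical solution in $C^{2+\al,\al/2}_{x,t}(\Q_T;L^q_\om)$ whenever the right-hand side below is finite, and
\begin{equation}\label{DL}
|u|_{(2+\al,\al/2);q}\le C\me^{CT}\bigl(|f|_{\al;q}+|g|_{1+\al;q}\bigr).
\end{equation}

We replace \eqref{DLhyp} by the following hypothesis, where $2+\al\le m<\infty$:
\begin{equation}\label{H}\tag{H$_m$}
\begin{gathered}
|a|_{0;\infty}+|\si|_{0;\infty}+|c|_{0;\infty}+|\nu|_{1+\al;\infty}+|b|_{0;m}+|D\si|_{0;m}\le K,\\
[a]_{\al;\frac m\al}+[b]_{\al;\frac m{1+\al}}+[D\si]_{\al;\frac m{1+\al}}+[c]_{\al;\frac m{2+\al}}\le K .
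\end{gathered}
\end{equation}
The exponents follow the parabolic scaling: an unbounded quantity of order $j$ has $m/j$ moments. We also need one of the conditions
\begin{itemize}
\item[(N1)] $\nu$ does not depend on $x$;
\item[(N2)] $|b|_{0;\infty}+|\si|_{1+\al;\infty}\le K$.
\end{itemize}
For $m>2n$ define
\begin{equation}\label{Gamma}
\Gamma=\frac1p+\frac{2+\al}m+\frac{\kappa}{m-2n},\qquad
\kappa=\frac np+\max\Bigl\{\frac12,\ \frac np-\al\Bigr\}.
\end{equation}
We can now formulate the main theorem.

\begin{theorem}\label{thm1}
Let $2\le\ga<p<\infty$, $m>2n$ and $1/\ga>\Gamma$. Assume \eqref{H} and either \textup{(N1)} or \textup{(N2)}. Then for all $f\in C^\al_x(\Q_T;L^p_\om)$ and $g\in C^{1+\al}_x(\Q_T;L^p_\om)$, problem \eqref{chief} has a unique quasi-classical solution in $C^{2+\al,\al/2}_{x,t}(\Q_T;L^\ga_\om)$, and
\begin{equation}\label{main}
|u|_{(2+\al,\al/2);\ga}+|\cL u|_{\al;\ga}+|\cM u|_{1+\al;\ga}\le C\bigl(|f|_{\al;p}+|g|_{1+\al;p}\bigr),
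\end{equation}
where $C=C(n,\lambda,\al,m,p,\ga,K,T)$. If \textup{(N2)} holds and $\al p>n$, the same is true with the last term of $\Gamma$ omitted.
\end{theorem}

Condition \eqref{DLhyp} implies (N2), and \eqref{H} for every $m$. The range of Theorem \ref{thm1} then becomes $\ga<p$, and \eqref{DL} is its endpoint. More generally, suppose that the coefficients satisfy (N1) or (N2), and \eqref{H} for every $m$ with $K$ depending on $m$, as in the Gaussian example. Then the theory is again sharp in Krylov's sense, with values in $\bigcap_qL^q_\om$. Indeed, the solutions are exactly the It\^o processes starting from $0$ which are of class $C^{2+\al}_x$ and have drift of class $C^\al_x$ and diffusion of class $C^{1+\al}_x$.

The first two terms of $\Gamma$ come from an a priori estimate that needs neither (N1) nor (N2).

\begin{theorem}\label{schauder}
Assume \eqref{H}, and let $2\le\ga<r<\infty$ satisfy $1/\ga>1/r+(2+\al)/m$. If $u$ is a quasi-classical solution with $|u|_{2+\al;\ga}<\infty$, then
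\[
|u|_{(2+\al,\al/2);\ga}+|\cL u|_{\al;\ga}+|\cM u|_{1+\al;\ga}\le C\bigl(|u|_{0;r}+|f|_{\al;\ga}+|g|_{1+\al;\ga}\bigr),
\]
where $C=C(n,\lambda,\al,m,r,\ga,K)$.
\end{theorem}

The last term of $\Gamma$ arises in the estimate of $|u|_{0;r}$. It cannot be reduced, and neither can the other hypotheses be dropped.

\begin{theorem}\label{sharp}
Let $p,\ga\in[2,\infty)$. In each of the following cases there are a stochastic basis, coefficients with $a=\frac12I$ and $\si=c=0$, and free terms with $|f|_{\al;p}+|g|_{1+\al;p}<\infty$, for which \eqref{chief} has no quasi-classical solution in $C^{2+\al,\al/2}_{x,t}(\R^n\times[0,2];L^\ga_\om)$.
\begin{enumerate}
\item[(i)] The number $m$ is given, with $m\le2n$ or $1/\ga<\Gamma$. The coefficients satisfy \eqref{H} and $\nu=0$.
\item[(ii)] The coefficients satisfy \eqref{H} for every $m$, $f$ is bounded and $g=0$, but \textup{(N1)} and \textup{(N2)} are not imposed.
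\end{enumerate}
\end{theorem}

We leave the case $1/\ga=\Gamma$ open. The examples use an unbounded drift $b$, and we make no claim of optimality within smaller classes of coefficients such as (N2).

The theory of \cite{DL1,DL2} has been extended to systems \cite{DLZ}, to higher order equations \cite{WD} and to the Dirichlet problem \cite{Du}. Tang and Ye \cite{TY} recently estimated pathwise $C^{2+\al}$-norms on the torus. The estimates in these papers require bounds on the coefficients that are uniform in $\om$. Du \cite[Theorem 2.3]{Du} also obtains solutions in bounded domains when the pathwise norms are only locally bounded, but without an estimate. For growing or singular lower order coefficients, see \cite{KP} in the deterministic case and \cite{GK} in Sobolev spaces.

Several of our tools are borrowed. Section \ref{s2} uses Littlewood--Paley decomposition in the setting of \cite{Zh,TY} to prove a pointwise estimate in the spirit of Caffarelli \cite{Caf}. We close that estimate by interpolating in smoothness and in moments at once. Section \ref{s3} uses Davies' exponential weights \cite{Dav}, a frequency splitting as in Nash \cite{Nash}, damping of low modes as in the theory of determining modes \cite{FP}, and the subtraction of stochastic convolutions as in \cite{Kr}. Theorem \ref{thm1} is proved in Section \ref{s4} and Theorem \ref{sharp} in Section \ref{s5}.

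\section{Schauder estimates}\label{s2}

Below, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the inner product of $L^2(\R^n)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. We write $h=\sum_Nh_N$, $N=1,2,4,\dots$, for a Littlewood--Paley decomposition in $x$. For $N\ge2$ the spectrum of $h_N$ lies in $\{N/2\le|\xi|\le2N\}$. As in the scalar case,
\[
|h|_{\be;q}\le C\sum\nolimits_NN^\be|h_N|_{0;q}\quad(\be\ge0),\qquad
|h|_{\be;q}\asymp\sup\nolimits_NN^\be|h_N|_{0;q}\quad(\be>0,\ \be\notin\mathbf Z).
\]

We begin with the model equation
\begin{equation}\label{model}
\md u=(a^{ij}u_{ij}+F)\vd t+(\si^{ik}u_i+G^k)\vd w^k_t,\qquad u(\cdot,0)=0,
\end{equation}
in which $a$ and $\si$ are independent of $x$, are bounded by $K$, and satisfy \eqref{parab}.

\begin{lemma}\label{point}
Let $\ga\ge2$ and let $u$ solve \eqref{model}, with $|u|_{2;\ga}+|F|_{0;\ga}+|G|_{1;\ga}<\infty$. Suppose that for some $x_0$ and all $(x,t)$,
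\[
\|F(x,t)-F(x_0,t)\|_{L^\ga_\om}+\|DG(x,t)-DG(x_0,t)\|_{L^\ga_\om}\le B|x-x_0|^\al .
\]
Then $\|u_N(x_0,t)\|_{L^\ga_\om}\le CBN^{-2-\al}$ for all $N\ge2$ and all $t$.
\end{lemma}

\begin{proof}
Let $x_0=0$. The kernel defining $h_N$ annihilates affine functions, so
\begin{equation}\label{FN}
\|F_N(x,t)\|_{L^\ga_\om}+N\|G_N(x,t)\|_{L^\ga_\om}\le CB(N^{-1}+|x|)^\al .
\end{equation}
Let $\psi_0$ be the convolution of $\langle x\rangle^{-n-1}$ with a nonzero Schwartz function that is nonnegative and has spectrum in the unit ball. Then $\psi_0\asymp\langle x\rangle^{-n-1}$ and $|D\psi_0|+|D^2\psi_0|\le C\psi_0$. Put $\psi(x)=\psi_0(\eps Nx)$ with $\eps\le1/4$, and $U=\psi u_N$. The spectrum of $U$ lies in $\{N/4\le|\xi|\le4N\}$, so $\|DU\|\ge N\|U\|/4$. Moreover, $U$ solves \eqref{model} with free terms $F',G'$ such that
\[
|F'|\le\psi|F_N|+C\eps N|DU|+C\eps^2N^2|U|,\qquad |G'|\le\psi|G_N|+C\eps N|U| .
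\]
Since $(U,\si^{ik}U_i)=0$, It\^o's formula gives
\[
\md\|U\|^2=\bigl[-2(a^{ij}U_i,U_j)+2(U,F')+\|\si^iU_i+G'\|^2\bigr]\md t+2(U,G'^k)\vd w^k_t .
\]
Passing to $\|U\|^\ga$ adds at most $C\|U\|^{\ga-2}\|G'\|^2$ to the drift. Fix $\eps$ small. By \eqref{parab} and Young's inequality,
\[
\frac{\md}{\md t}\E\|U\|^\ga\le-C^{-1}N^2\,\E\|U\|^\ga+CN^2\,\E\bigl(N^{-2}\|\psi F_N\|+N^{-1}\|\psi G_N\|\bigr)^\ga .
\]
By Minkowski's inequality and \eqref{FN}, the last expectation is at most $(CBN^{-2-\al-n/2})^\ga$. The same bound therefore holds for $\E\|U\|^\ga$. Finally, $|u_N(0,t)|\le C|U(0,t)|\le CN^{n/2}\|U\|$ by Bernstein's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schauder}]
Put $X=|u|_{2+\al;\ga}$ and $Y=|u|_{0;r}+|f|_{\al;\ga}+|g|_{1+\al;\ga}$; we may assume $Y<\infty$. For $\be\in\{0,1,1+\al,2\}$ let
\[
\frac1{q_\be}=\frac1\ga-\frac{2+\al-\be}m,\qquad\text{and set}\quad Z=\sum\nolimits_\be|u|_{\be;q_\be}.
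\]

\begin{claim}
$Z\le\eta X+C_\eta Y$ for every $\eta>0$.
\end{claim}

\begin{proof}
Write $1/q_\be=\theta/\ga+(1-\theta)/r$. The assumption on $r$ gives $\be/(2+\al)<\theta<1$. By H\"older's inequality, $|u_N|_{0;q_\be}\le C(N^{-2-\al}X)^\theta Y^{1-\theta}$. Multiplying by $N^\be$ and summing, we obtain $|u|_{\be;q_\be}\le CX^\theta Y^{1-\theta}$.
\end{proof}

\begin{claim}
$X\le C(Z+Y)$.
\end{claim}

\begin{proof}
We have
\[
\frac1\ga=\frac{2+\al}m+\frac1{q_0}=\frac{1+\al}m+\frac1{q_1}=\frac1m+\frac1{q_{1+\al}}=\frac\al m+\frac1{q_2}.
\]
Hence \eqref{H} and H\"older's inequality give
\begin{equation}\label{lower}
|b^iu_i+cu|_{\al;\ga}+|u_iD\si^i|_{\al;\ga}+|\nu u|_{1+\al;\ga}\le CZ.
\end{equation}
Next, $|\si(x)-\si(y)|\le C|\si(x)-\si(y)|^\al$ because $\si$ is bounded, so $[\si]_{\al;m/\al}\le C$. It follows that
\begin{equation}\label{lead}
\bigl\|\bigl(|a(x,t)-a(y,t)|+|\si(x,t)-\si(y,t)|\bigr)|D^2u(x,t)|\bigr\|_{L^\ga_\om}\le CZ|x-y|^\al .
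\end{equation}
Freeze $a$ and $\si$ at $x_0$. Then $u$ solves \eqref{model} with
\[
F=(a^{ij}-a^{ij}(x_0,t))u_{ij}+b^iu_i+cu+f,\qquad G=(\si^i-\si^i(x_0,t))u_i+\nu u+g .
\]
By \eqref{lower} and \eqref{lead}, Lemma \ref{point} applies with $B=C(Z+Y)$. Since $x_0$ is arbitrary, and the block with $N=1$ is bounded by $CY$, the claim follows.
\end{proof}

As $X<\infty$, the two claims give $X+Z\le CY$. Then \eqref{lower} and \eqref{lead} yield $|\cL u|_{\al;\ga}+|\cM u|_{1+\al;\ga}\le CY$. By the equation and the Burkholder--Davis--Gundy inequality,
\[
\|u_N(x,t)-u_N(x,s)\|_{L^\ga_\om}\le CY\min\bigl\{N^{-2-\al},\ |t-s|N^{-\al}+|t-s|^{1/2}N^{-1-\al}\bigr\}.
\]
Summing with the weights $N^2$, we get $\|D^2u(x,t)-D^2u(x,s)\|_{L^\ga_\om}\le CY|t-s|^{\al/2}$.
\end{proof}

\section{Moment estimates}\label{s3}

In this section the hypotheses of Theorem \ref{thm1} are in force, and we estimate $|u|_{0;r}$. Call the coefficients \emph{regular} if $a,b,c,\si$ are smooth in $x$ and each of their $x$-derivatives, including that of order zero, is bounded on $\Q_T\times\Omega$. No constant $C$ will depend on these bounds.

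For regular coefficients we may use the theorem of Du and Liu, and also \cite[Theorems 5.1 and 5.12]{Kr}. The latter say that for $f\in L^2(\Omega\times(0,T);L^2)$ and $g\in L^2(\Omega\times(0,T);H^1)$ there is a unique solution in $L^2(\Omega\times(0,T);H^2)$. It is nonnegative up to a stopping time if $g=0$ and $f\ge0$ up to that time. After multiplication by $\langle x\rangle^{-n}$, this comparison principle also applies to the nondecaying solutions considered below.

\subsection{The case (N2)}
For a given $q$, put
\[
\langle h\rangle_t=\sup_{y\in\R^n,\ t'\le t}\bigl\|\,\|h(\cdot,t')\|_{L^\infty(B_1(y))}\bigr\|_{L^q_\om}.
\]
By Kolmogorov's theorem, $\langle h\rangle_t\le C|h|_{\al';q}$ if $\al'q>n$, the norm being taken over $\Q_t$.

\begin{lemma}\label{N2}
Let the coefficients be regular and satisfy \textup{(N2)}. Let $q\ge2$, $\al q>n$ and $|f|_{\al;q}+|g|_{1+\al;q}<\infty$. Then $|u|_{0;q}\le C(\langle f\rangle_T+|g|_{1+\al;q})$. The constant depends on $a$, $b$, $c$ only through $\lambda$ and their suprema.
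\end{lemma}

\begin{proof}
Let $\cT(f,g)$ denote the solution, and $\cT_0(f,g)$ the solution with $\cL$ replaced by $\cL_0=(K^2+\lambda)\Delta$. The estimate \eqref{DL} holds for $\cT_0$ with a controlled constant, and
\begin{equation}\label{duh}
\cT(f,g)=\phi+\cT((\cL-\cL_0)\phi,0),\qquad\text{where }\phi=\cT_0(f,g).
\end{equation}
Fix $\al'\in(n/q,\al)$. Since $\langle(\cL-\cL_0)\phi\rangle_t\le C|\phi|_{2+\al';q}$, it suffices to treat $g=0$.

Take a smooth partition of unity $\chi(\cdot-y)$, $y\in\mathbf Z^n$, with $0\le\chi\in C_0^\infty(B_n)$, and put
\[
\bar f(x,t)=\sum\nolimits_y\chi(x-y)\|f(\cdot,t)\|_{L^\infty(B_n(y))}.
\]
Then $|\bar f|_{\al;q}\le C\langle f\rangle_t$ on $\Q_t$, and $|\cT(f,0)|\le\cT(\bar f,0)$ by comparison. Let $\phi=\cT_0(\bar f,0)$. On $\Q_t$ we have $|\phi|_{2+\al;q}\le C\langle f\rangle_t$ by \eqref{DL}, and then $|\phi|_{0;q}^2\le C\int_0^t\langle f\rangle_{t'}^2\vd t'$ by the equation. Interpolation gives
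\[
\langle(\cL-\cL_0)\phi\rangle_t\le\eta\langle f\rangle_t+C_\eta\Bigl(\int_0^t\langle f\rangle_{t'}^2\vd t'\Bigr)^{1/2}.
\]
Put $\|f\|_*=\sup_t\me^{-\be t}\langle f\rangle_t$. For a large $\be$ we obtain $\|(\cL-\cL_0)\phi\|_*\le\frac12\|f\|_*$. The least constant $A$ in $|\cT(f,0)|_{0;q}\le A\|f\|_*$ is finite, because the coefficients are regular. By \eqref{duh} applied to $\bar f$, it satisfies $A\le C+A/2$.
\end{proof}

\subsection{Localisation}
For the rest of this section $T=1$. The hypotheses imply $m>4$, hence $m-n>2$, and $1/p+1/m<1/2$. If $1/\ga>\Gamma$, then even $m-n>4$. Indeed, $2n<m\le n+4$ would give $n\le3$ and
\[
\Gamma>\frac2{n+4}+\frac1{2(4-n)}>\frac12 .
\]
Fix $\mu\in(2n,m)$ so close to $m$ that these inequalities for $m-n$ and $1/p+1/m$ remain true for $\mu$.

Let $R\ge1$ be a parameter, and put
\[
\varpi=R^{2n-\mu},\qquad R'=C_1R,
\]
where $C_1\ge1$ is fixed in \eqref{C1} below. For $j=1,2$ take $\zeta_j\in C_0^\infty(B_{(j+1)R'})$ with values in $[0,1]$, equal to $1$ on $B_{jR'}$, and with derivatives bounded independently of $R'$. Let $\tL,\tM$ be the operators with coefficients
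\[
\tilde a=\zeta_2a+(1-\zeta_2)KI,\qquad\tilde b=\zeta_2b,\qquad\tilde\si=\zeta_2\si,\qquad c,\qquad\nu .
\]
They satisfy \eqref{parab}. We call the corresponding equation \emph{truncated}. Set $\Theta=|\tilde b|+|D\tilde\si|$, $\delta=\al(\mu-n)/m$ and
\[
\varrho(t)=R+\|\Theta(\cdot,t)\|_{L^\mu}^{\mu/(\mu-n)}+[\tilde a(\cdot,t)]_{C^\delta}^{1/\delta}.
\]

Clearly $\E\|\Theta(\cdot,t)\|_{L^\mu}^\mu\le CR^n$. Let $q=m/\al$ and $\be=\al\mu/m<\al$. By \eqref{H} and Fubini's theorem, $\E\|\tilde a(\cdot,t)-KI\|^q_{W^{\be,q}}\le CR^n$. Since $W^{\be,q}\subset C^\delta$ and $q=(\mu-n)/\delta$, we conclude that $\E(\varrho(t)-R)^{\mu-n}\le CR^n$. Hence the stopping time
\[
\tau=1\wedge\inf\Bigl\{t:\int_0^t(\varrho-R)^{\mu-n}\vd t'\ge R^{\mu-n}\Bigr\}
\]
satisfies
\begin{equation}\label{tau}
\Prob(\tau<1)\le C\varpi,\qquad\|\varrho\|_{L^2(0,\tau)}\le\|\varrho\|_{L^{\mu-n}(0,\tau)}\le2R .
\end{equation}
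By the H\"older and Gagliardo--Nirenberg inequalities, for $h\in H^1$ and $\eta>0$,
\begin{equation}\label{mult}
\|\Theta h\|\le C\varrho^{1-n/\mu}\|h\|^{1-n/\mu}\|Dh\|^{n/\mu}\le\eta\|Dh\|+C_\eta\varrho\|h\| .
\end{equation}
We write $\|z\|_{(j)}=\|(R^2-\Delta)^{j/2}z\|$.

\begin{lemma}\label{garding}
Let $\psi=0$ or $\psi=R\langle x\rangle$, and put $\cL_\psi=\me^{-\psi}\tL\me^\psi$, $\cM_\psi=\me^{-\psi}\tM\me^\psi$. There is a constant $C_0$, independent of $R$ and $C_1$, such that for $z\in H^2$, $F\in L^2$ and $G\in H^1$,
\begin{multline*}
2\bigl(\cL_\psi z+F,(R^2-\Delta)z\bigr)+\|\cM_\psi z+G\|_{(1)}^2\\
\le-\frac\lambda2\|z\|_{(2)}^2+C_0\bigl(\varrho^2\|z\|_{(1)}^2+\|F\|^2+\|G\|_{(1)}^2\bigr).
\end{multline*}
\end{lemma}

\begin{proof}
We have $|D\psi|+|D^2\psi|\le CR$ and $R\le\varrho$. So by \eqref{mult}, each of
\[
\|\cL_\psi z-\tilde a^{ij}z_{ij}\|,\quad\|D(\cM_\psi z)-\tilde\si^iDz_i\|,\quad R\|\cM_\psi z\|,\quad R^2\|z\|
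\]
is at most $\eta\|z\|_{(2)}+C_\eta\varrho\|z\|_{(1)}$. Up to an error $\eta\|z\|_{(2)}^2+C_\eta(\varrho^2\|z\|_{(1)}^2+\|F\|^2+\|G\|_{(1)}^2)$, with a new arbitrary $\eta$, the left-hand side therefore equals
\[
-2(\tilde a^{ij}z_{ij},\Delta z)+\|\tilde\si^iDz_i\|^2 .
\]
Let $\hat a$ be the mollification of $\tilde a$ at scale $\eta/\varrho$. Then $|\hat a-\tilde a|\le\eta^\delta$ and $|D\hat a|\le C\varrho/\eta$. Two integrations by parts in the term with $\hat a$ give
\[
\bigl|(\tilde a^{ij}z_{ij},\Delta z)-(\tilde a^{ij}Dz_i,Dz_j)\bigr|\le C\eta^\delta\|D^2z\|^2+C\eta^{-1}\varrho\|Dz\|\,\|D^2z\| .
\]
Now use \eqref{parab} and $\|D^2z\|^2\ge\|z\|_{(2)}^2-2R^2\|z\|_{(1)}^2$, and take $\eta$ small.
\end{proof}

From now on
\begin{equation}\label{C1}
C_1=2C_0+3 .
\end{equation}
The next lemma shows that on $\{\tau=1\}$ the solution near the origin is hardly affected by what happens outside $B_{R'}$.

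\begin{lemma}\label{far}
Let $u$ be a quasi-classical solution with $\cN:=|u|_{2;2}+|f|_{0;2}+|g|_{0;2}<\infty$. If the coefficients are regular, let $\tilde u$ solve the truncated equation with free terms $\zeta_1f$, $\zeta_1g$. Otherwise assume $f=g=0$ and put $\tilde u=0$. Then
\[
\E\bigl[\one_{\tau=1}\|u(\cdot,1)-\tilde u(\cdot,1)\|_{L^2(B_1)}^2\bigr]\le CR^{n+4}\me^{-R^2}\cN^2 .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, $\E\int_0^1\|u\|^2_{H^2(B_{3R'})}\vd t\le CR^n\cN^2$, and the equation holds in $L^2(B_{2R'})$. By \eqref{mult}, $\|\cL u\|_{L^2(B_{2R'})}\le C\varrho\|u\|_{H^2(B_{3R'})}$. The equation, Doob's inequality and \eqref{tau} therefore give
\begin{equation}\label{sup}
\E\sup_{t\le\tau}\|u\|^2_{L^2(B_{2R'})}\le CR^{n+2}\cN^2 .
\end{equation}
The function $z=\zeta_1u-\tilde u$ solves the truncated equation with free terms
\[
F=-2a^{ij}u_iD_j\zeta_1-(a^{ij}D_{ij}\zeta_1+b^iD_i\zeta_1)u,\qquad G=-u\,\si^iD_i\zeta_1 .
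\]
These vanish on $B_{R'}$. By \eqref{mult}, \eqref{tau} and \eqref{sup},
\begin{equation}\label{comm}
\E\int_0^\tau\bigl(\|F\|^2+\|G\|_{(1)}^2\bigr)\md t\le C\,\E\int_0^\tau\bigl(\|u\|^2_{H^1(B_{2R'})}+\varrho^2\|u\|^2_{L^2(B_{2R'})}\bigr)\md t\le CR^{n+4}\cN^2 .
\end{equation}

We apply It\^o's formula \cite{KR} in the triple $H^2\subset H^1\subset L^2$. This requires $\int_0^\tau\|\Theta Dz\|^2\md t<\infty$ almost surely, which is clear for regular coefficients and under (N2). In the remaining case $\mu-n>4$, so $\varrho\in L^4(0,\tau)$. Also $\|Dz\|\in L^4(0,\tau)$, by \eqref{sup} and $\|Dz\|^2\le\|z\|\,\|D^2z\|$. The requirement then follows from \eqref{mult}.

Take $\psi=R\langle x\rangle$. Lemma \ref{garding} and Fatou's lemma give
\[
\E\Bigl[\me^{-C_0\int_0^\tau\varrho^2\md t}\|\me^{-\psi}z(\tau)\|_{(1)}^2\Bigr]\le C\me^{-2RR'}\,\E\int_0^\tau\bigl(\|F\|^2+\|G\|_{(1)}^2\bigr)\md t .
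\]
Here $\int_0^\tau\varrho^2\md t\le4R^2$, and $\psi\le2R$ on $B_1$. By \eqref{C1}, $4C_0R^2+4R-2RR'\le-R^2$, so \eqref{comm} completes the proof.
\end{proof}

\subsection{The main moment estimate}
Write $\cD=|f|_{\al;p}+|g|_{1+\al;p}$.

\begin{lemma}\label{key}
Let the coefficients be regular, let $f=g=0$ for $t>3/4$, and let $r\ge2$ satisfy $1/r>1/p+\kappa/(m-2n)$. Then for every $\eta>0$,
\[
\|u(0,1)\|_{L^r_\om}\le\eta|u|_{2;2}+C_\eta\cD .
\]
\end{lemma}

\begin{proof}
Take $\mu$ closer to $m$ if necessary, and $\eps>0$ so small that
\begin{equation}\label{theta}
\vartheta:=\frac{\mu-2n}p+\kappa+3\eps<\frac{\mu-2n}r .
\end{equation}
Fix $s_0\ge\max\{p,n/\eps\}$, and let $B_*$ be the ball of radius $R^{-1}\varpi^{1/2}$ about the origin. For $s\in\{p,s_0\}$ we use the norms
\[
\|h\|_{q,s}=\Bigl(\E\int_0^1\|h\|_{L^s}^q\vd t\Bigr)^{1/q},\qquad
\tn{h}_s=\inf_{h=h'+h''}\bigl(\|h'\|_{p,s}+R^{1-n/\mu}\|h''\|_{\bar p,\bar s}\bigr),
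\]
where $1/\bar p=1/p+1/\mu$ and $1/\bar s=1/s+1/\mu$. Note that $2<\bar p\le\bar s$. Since $\|\Theta\|_{\mu,\mu}\le CR^{n/\mu}$, H\"older's inequality gives
\begin{equation}\label{prod}
\tn{\Theta h}_s\le CR\|h\|_{p,s}.
\end{equation}
We first treat equations with $g=0$ and then remove $g$.

\begin{claim}\label{bdd}
Let $\theta=\theta(t,\om)\ge0$ be predictable and square integrable, with $\int_0^1\theta\vd t\le9$. The solution $\Phi$ of the truncated equation with free terms $(\theta,0)$ satisfies $|\Phi|_{0;q}\le C_q$ for all $q<\infty$.
\end{claim}

\begin{proof}
Under (N1), let $\mathcal E$ be the stochastic exponential of $\int\nu^k\md w^k$. By comparison,
\[
0\le\Phi\le\mathcal E(t)\int_0^t\me^{K(t-t')}\mathcal E(t')^{-1}\theta(t')\vd t',
\]
and $\sup_t\mathcal E^{\pm1}$ has all moments. Under (N2), let $J(t)=\int_0^t\theta\vd t'$. Then $\Phi-J$ solves the truncated equation with free terms $(cJ,\nu J)$, and Lemma \ref{N2} applies for large $q$.
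\end{proof}

\begin{claim}\label{source}
Let $F=F^\flat+F^\sharp$ vanish for $t>7/8$, with $\|F\|_{2,2}<\infty$ and
\[
R^{n/s_0}\tn{F^\flat}_{s_0}+R^{n/p}\tn{F^\sharp}_p\le B .
\]
The solution $U$ of the truncated equation with free terms $(F,0)$ satisfies
\[
\Prob\Bigl(\fint_{B_*}|U(x,1)|\vd x>2R^\eps\varpi^{-1/p}B\Bigr)\le C\varpi .
\]
\end{claim}

\begin{proof}
By homogeneity let $B=\varpi^{1/p}$. Since $R^{n/\mu-1}=\varpi^{1/\mu}R^{-n/\mu}$, the field $F$ is a sum of four fields $h$, vanishing for $t>7/8$, each of which satisfies
\[
\|h\|_{q,s}\le2\varpi^{1/q}R^{-n/s}\quad\text{for some }2\le q\le s<\infty .
\]
For such an $h$ put $A(t)=R^{n/s}\|h(\cdot,t)\|_{L^s}$. Then $\E\int_0^1A^q\md t\le C\varpi$, and
\[
\int_{|h|>1+A}|h|^2\vd x\le(1+A)^{2-s}R^{-n}A^s\le R^{-n}A^q .
\]
Cutting each $h$ at the level $1+A(t)$, we obtain $F=F'+F''$ with $|F'|\le\theta_0(t)$, where $\theta_0$ is the sum of the four levels, and
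\begin{equation}\label{split}
\Prob\Bigl(\int_0^1\theta_0\vd t>8\Bigr)\le C\varpi,\qquad R^n\|F''\|_{2,2}^2\le C\varpi .
\end{equation}

Let $P_t$ be the Fourier projection onto $\{|\xi|\le C_2\varrho(t)\}$, where $C_2^2=2(C_0+1)/\lambda$. Let $z$ solve
\[
\md z=\bigl(\tL z-(C_0+1)\varrho^2P_tz+F''\bigr)\md t+\tM^kz\vd w^k_t,\qquad z(0)=0 .
\]
The new term is a bounded perturbation, because $\varrho$ is bounded for regular coefficients. By the choice of $C_2$,
\[
(C_0+1)\varrho^2\|(1-P_t)z\|_{(1)}^2\le\frac\lambda2\|z\|_{(2)}^2 .
\]
So Lemma \ref{garding} with $\psi=0$ gives
\[
\frac{\md}{\md t}\E\|z\|_{(1)}^2+\E\,\varrho^2\|z\|_{(1)}^2\le C_0\E\|F''\|^2 .
\]
Since $\varrho\ge R$ and $F''=0$ for $t>7/8$, it follows from \eqref{split} that
\begin{equation}\label{zest}
R^n\,\E\int_0^1\varrho^2\|z\|_{(1)}^2\vd t\le C\varpi,\qquad\E\|z(1)\|^2\le C\me^{-R^2/8}\varpi .
\end{equation}
Since $\mu-n>\max\{n,2\}$, the Cauchy--Schwarz inequality gives
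\[
\|P_tz\|_{L^\infty}^2\le C\|z\|_{(1)}^2\int_{|\xi|\le C_2\varrho}\frac{\md\xi}{R^2+|\xi|^2}\le CR^{n-2}\Bigl(\frac\varrho R\Bigr)^{\mu-n-2}\|z\|_{(1)}^2 .
\]
Hence, by \eqref{tau},
\[
\Bigl(\int_0^\tau\varrho^2\|P_tz\|_{L^\infty}\vd t\Bigr)^2\le CR^n\int_0^1\varrho^2\|z\|_{(1)}^2\vd t .
\]
Put $\theta=\theta_0+(C_0+1)\varrho^2\|P_tz\|_{L^\infty}$. From \eqref{tau}, \eqref{split} and \eqref{zest} we get $\Prob(\int_0^1\theta\vd t\ge9)\le C\varpi$.

The function $U-z$ solves the truncated equation with $g=0$ and with a free term bounded by $\theta$. Switch $\theta$ off when its integral reaches $9$, and let $\Phi$ be the corresponding function in Claim \ref{bdd}. By comparison, $|U-z|\le\Phi$ at time $1$ outside an event of probability $C\varpi$. Taking $q$ large in Claim \ref{bdd}, we find $\Prob(\fint_{B_*}\Phi(x,1)\vd x>R^\eps)\le C\varpi$. Finally $|B_*|^{-1}$ is a constant times a power of $R$, so \eqref{zest} gives $\Prob(\fint_{B_*}|z(x,1)|\vd x>1)\le C\varpi$.
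\end{proof}

\begin{claim}\label{corr}
There is a constant $\Lambda$ such that, for $G\in L^2(\Omega\times(0,1);H^1)$, the solution of
\begin{equation}\label{veq}
\md v=\Lambda(\Delta-R^2)v\vd t+(\tM^kv+G^k)\vd w^k_t,\qquad v(0)=0,
\end{equation}
satisfies, for $s\in\{p,s_0\}$,
\[
R^2\|v\|_{p,s}+R\|Dv\|_{p,s}+\tn{D^2v}_s\le C\bigl(R\|G\|_{p,s}+\tn{DG}_s\bigr).
\]
\end{claim}

\begin{proof}
We use \cite[Theorem 1.1]{NVW} for the operator $1-\Delta$ on $L^s(\R^n)$. For $2<q<\infty$ and $2\le s<\infty$, it bounds the stochastic convolution $V=\int_0^t\me^{(t-t')(\Delta-1)}G^k\md w^k$ by
\[
\E\int_0^\infty\|(1-\Delta)^{1/2}V\|_{L^s}^q\vd t\le C\,\E\int_0^\infty\|G\|_{L^s}^q\vd t .
\]
For $q=s=2$ the same bound follows from Plancherel's theorem. By scaling, the solution of \eqref{veq} without the term $\tM v$ satisfies
\[
R\|v\|_{q,s}+\|Dv\|_{q,s}\le C\Lambda^{-1/2}\|G\|_{q,s},
\]
with $C$ independent of $R$ and $\Lambda$. Now $|\tM v|\le K(|Dv|+|v|)$. So for large $\Lambda$ one and the same Neumann series solves \eqref{veq} for the exponents $(2,2)$, $(p,s)$ and $(\bar p,\bar s)$, $s\in\{p,s_0\}$. It gives $R\|v\|_{p,s}+\|Dv\|_{p,s}\le C\|G\|_{p,s}$ and $\tn{Dv}_s\le C\tn{G}_s$. The derivative $v_j$ solves \eqref{veq} with $G$ replaced by $D_jG+v_iD_j\tilde\si^i+vD_j\nu$. Applying the last bound to $v_j$ and using \eqref{prod}, we obtain the claim.
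\end{proof}

\begin{claim}\label{trunc}
The function $\tilde u$ of Lemma \ref{far} satisfies
\[
\Prob\Bigl(\fint_{B_*}|\tilde u(x,1)|\vd x>CR^\vartheta\cD\Bigr)\le C\varpi .
\]
\end{claim}

\begin{proof}
Let $\cD=1$, and write $f,g$ for $\zeta_1f,\zeta_1g$. These fields are supported in $B_{2R'}$, so
\[
\|f_N\|_{p,p}+N\|g_N\|_{p,p}\le CR^{n/p}N^{-\al}.
\]
Let $f^\sharp,g^\sharp$ be the sums of the blocks with $N>R$. Then
\begin{equation}\label{high}
R^{n/p}\bigl(\|f^\sharp\|_{p,p}+R\|g^\sharp\|_{p,p}+\|Dg^\sharp\|_{p,p}\bigr)\le CR^{2n/p-\al}\le CR^\kappa .
\end{equation}
For $N\le R$ we introduce an Ornstein--Uhlenbeck process whose rate depends on the frequency:
\[
y_N(x,t)=\int_0^t\me^{-RN(t-t')}g^k_N(x,t')\vd w^k_{t'},\qquad y=\sum_{N\le R}y_N .
\]
The Burkholder--Davis--Gundy inequality in $L^{s_0}$, Young's inequality in time and Bernstein's inequality give, for $j=0,1,2$,
\[
\|D^jy_N\|_{p,s_0}\le C(RN)^{-1/2}\|D^jg_N\|_{p,s_0}\le C(RN)^{-1/2}R^{n/p}N^{j-1-\al+n/p}.
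\]
Likewise $\|f_N\|_{p,s_0}\le CR^{n/p}N^{n/p-\al}$. Since $1\le N\le R$, it follows that
\begin{equation}\label{low}
\|f_N\|_{p,s_0}+RN\|y_N\|_{p,s_0}+R\|Dy_N\|_{p,s_0}+\|D^2y_N\|_{p,s_0}\le CR^{n/p+1/2}N^{n/p-\al-1/2}\le CR^\kappa .
\end{equation}

Let $v^\flat$ and $v^\sharp$ solve \eqref{veq} with $G=\tM y$ and $G=g^\sharp$, respectively. The sum $W=y+v^\flat+v^\sharp$ satisfies
\[
\md W=H\vd t+(\tM^kW+g^k)\vd w^k_t,\qquad H=\Lambda(\Delta-R^2)(v^\flat+v^\sharp)-\sum_{N\le R}RNy_N .
\]
Take a smooth function $\chi(t)$ equal to $1$ for $t\le3/4$ and to $0$ for $t\ge7/8$. Then $U=\tilde u-\chi W$ equals $\tilde u$ at time $1$. It solves the truncated equation with free terms $(F,0)$, where
\[
F=f+\chi(\tL W-H)-\chi'W .
\]
Let $F^\sharp$ consist of $f^\sharp$ and the terms containing $v^\sharp$, and let $F^\flat=F-F^\sharp$. By \eqref{prod}, \eqref{high} and Claim \ref{corr}, $R^{n/p}\tn{F^\sharp}_p\le CR^\kappa$. By \eqref{prod} and \eqref{low},
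\[
R\|\tM y\|_{p,s_0}+\tn{D(\tM y)}_{s_0}+\tn{\tL y}_{s_0}\le CR^\kappa\log(2R).
\]
Claim \ref{corr} and \eqref{low} then give $\tn{F^\flat}_{s_0}\le CR^\kappa\log(2R)$. Thus Claim \ref{source} applies with $B=CR^{\kappa+2\eps}$, and $R^\eps\varpi^{-1/p}B=CR^\vartheta$.
\end{proof}

We now finish the proof of Lemma \ref{key}. Let $\cN$ be as in Lemma \ref{far}. By that lemma and \eqref{tau},
\[
\Prob\Bigl(\fint_{B_*}|u(x,1)-\tilde u(x,1)|\vd x>R^{-1}\cN\Bigr)\le C\varpi .
\]
Moreover, $u(0,1)-\fint_{B_*}u(x,1)\vd x$ has $L^2_\om$-norm at most $R^{-1}\varpi^{1/2}\cN$. Together with Claim \ref{trunc}, this yields
\[
\Prob\bigl(|u(0,1)|>CR^\vartheta\cD+2R^{-1}\cN\bigr)\le CR^{2n-\mu}\qquad\text{for every }R\ge1 .
\]
Given $R_0\ge1$ and $\ell\ge1$, take $R=R_0\ell^{1/\vartheta}$. Then
\[
\Prob\bigl(|u(0,1)|>\ell\,(CR_0^\vartheta\cD+2R_0^{-1}\cN)\bigr)\le C\ell^{-(\mu-2n)/\vartheta}.
\]
By \eqref{theta}, $\|u(0,1)\|_{L^r_\om}\le C(R_0^\vartheta\cD+R_0^{-1}\cN)$ with $C$ independent of $R_0$. It remains to take $R_0$ large.
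\end{proof}

\section{Solvability}\label{s4}

The change of variables $(x,t)\mapsto(x_0+dx,\,t_1+d^2t)$ with $d\le\sqrt T$, accompanied by Brownian scaling, multiplies $b,\nu,g$ by $d$ and $c,f$ by $d^2$. It preserves \eqref{parab}, \eqref{H}, (N1) and (N2), after $K$ is multiplied by a factor depending only on $T$.

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{The estimate for regular coefficients.}
The solution exists and satisfies $|u|_{2+\al;p}<\infty$ by the theorem of Du and Liu. If (N2) holds and $\al p>n$, then \eqref{main} follows at once from Lemma \ref{N2} and Theorem \ref{schauder} with $r=p$. In general, choose $r$ with
\[
\frac1p+\frac\kappa{m-2n}<\frac1r<\frac1\ga-\frac{2+\al}m .
\]
Let $A$ be the least constant such that $|u|_{0;r}\le A\cD$ for all free terms. It is finite because $r<p$. By Theorem \ref{schauder}, the left-hand side of \eqref{main} is at most $C(1+A)\cD$. So it suffices to bound $A$.

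Fix $(x_0,t_0)$ and put $d_j=2^{-j}\sqrt{t_0}$. Let $u^j$ be the solution whose free terms are $f,g$ restricted to $t_0-d_j^2<t\le t_0-d_j^2/4$. It vanishes up to time $t_0-d_j^2$, so the equation gives
\[
\|u^j(x,t)\|_{L^2_\om}\le Cd_j(1+A)\cD\qquad\text{for }t\le t_0 .
\]
The same bound, with $j=J$, holds for $u-\sum_{j<J}u^j$. Hence $u(x_0,t_0)=\sum_ju^j(x_0,t_0)$ in $L^2_\om$.

The rescaled function $\hat u^j(x,t)=u^j(x_0+d_jx,\,t_0-d_j^2+d_j^2t)$ satisfies $|\hat u^j|_{2;2}\le Cd_j(1+A)\cD$ on $\Q_1$. Its free terms vanish for $t>3/4$ and have norm at most $Cd_j\cD$. Lemma \ref{key} gives
\[
\|u^j(x_0,t_0)\|_{L^r_\om}\le Cd_j\bigl(\eta(1+A)+C_\eta\bigr)\cD .
\]
Summing over $j$, we obtain $A\le C\eta(1+A)+CC_\eta$. For small $\eta$ this gives $A\le C$.

\emph{Existence.}
Truncate the components of $b$ at the levels $\pm1/\eps$, and then mollify $a,b,c,\si$ in $x$ at scale $\eps$. The new coefficients are regular and satisfy the same hypotheses; \eqref{parab} is preserved by Jensen's inequality. The solutions $u^\eps$ satisfy \eqref{main} uniformly in $\eps$. By the equation and interpolation, $u^\eps$, $Du^\eps$ and $D^2u^\eps$ are bounded and uniformly equicontinuous as maps from $\Q_T$ to $L^\ga_\om$. Along a subsequence they therefore converge weakly in $L^\ga_\om$ at every $(x,t)$, to $u$, $Du$ and $D^2u$ for some field $u$. This field is adapted and $L^\ga_\om$-continuous, so it has a predictable version.

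At each $(x,t)$ the coefficients converge strongly in $L^2_\om$. Hence $\cL^\eps u^\eps\to\cL u$ and $\cM^\eps u^\eps\to\cM u$ weakly in $L^1_\om$, and by \eqref{main} also weakly in $L^\ga_\om$. For fixed $x$, dominated convergence shows that they converge weakly in $L^2(\Omega\times(0,T))$. Lebesgue and It\^o integrals are weakly continuous, so $u$ solves \eqref{chief}. The estimate \eqref{main} follows by lower semicontinuity.

\emph{Uniqueness.}
Let $u$ be the difference of two solutions. After a change of variables, it suffices to show that $u(\cdot,1)=0$ on $B_1$. This follows from Lemma \ref{far} and \eqref{tau} on letting $R\to\infty$, because $\mu>2n$.
\end{proof}

\section{Sharpness}\label{s5}

We prove Theorem \ref{sharp}. The drift will consist of small moving traps, which carry the diffusion associated with $\cL$ to a distant random place where the free terms are large. In (i) we may assume $m>2n$. Indeed, \eqref{H} becomes stronger as $m$ increases, and $\Gamma\to\infty$ as $m\downarrow2n$.

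\subsection{The drift}
Let $T=2$, with a single Wiener process $w$, and let $\eps>0$ be small. Let $R$ run through the large powers of $2$, and put $l=R^\eps$. Suppose that $\mathcal F_0$ contains disjoint events $A_R$ with
\[
\Prob(A_R)=\varpi:=R^{2n-m}l^{-3m},
\]
and a random vector $Z$, independent of these events and uniformly distributed in $B_1(2e_1)$. Outside $\bigcup_RA_R$ we put $b=\nu=f=g=0$. On $A_R$ the coefficients and free terms will be bounded and smooth in $x$. By the theorem of Du and Liu, any solution therefore coincides on $A_R$ with the one computed below.

We now work on $A_R$. Put $b=0$ for $t<1$, and use the reversed time $s=2-t\in[0,1]$. Let
\[
R_0=R^{1-2n/m},\qquad V(s)=\min\{R,\,R_0(R/R_0)^{2s}\},\qquad\rho(s)=l/V(s).
\]
Fix $\chi\in C_0^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. A \emph{trap} of size $k$ with centre $z(s)$ is the vector field
\[
\bigl(\dot z-V^2(x-z)\bigr)\,\chi\Bigl(\frac{x-z}{k\rho}\Bigr),
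\]
and its \emph{core} is the ball $B_{k\rho}(z)$. For $0\le s\le1/2$, let $b$ be the trap of size $2$ with centre $2sV(s)Z$. It arrives at $P=RZ$. For $1/2<s\le1$ we use one of two constructions.

\begin{itemize}
\item[(F)] The trap stays at $P$.
\item[(G)] Put $Q=P+e_1$. Divide the interval into $R$ cycles, each made of three phases of length $1/(6R)$, ordered by increasing $s$. Let $\xi_j$ be the forward increment of $w$ over the second phase of the $j$th cycle. In the first phase, one trap of size $20$ moves from $P$ to $Q$ if $\xi_j>0$, and stays at $P$ otherwise. In the second phase, two traps of size $2$ rest at $P$ and $Q$. In the third phase, the one at $P$ stays there and the other moves to $P+10\rho e_1$. All these motions have constant velocity.
\end{itemize}
In the true time $t$ the second phase precedes the first, so $b$ is predictable.

We check \eqref{H}. On $A_R$ we have $|b|\le ClV$ and $[b]_{C^\al}\le ClV^{1+\al}$. Given $A_R$, a fixed point lies in the support of $b$ at time $s$ with probability at most
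\[
\pi(s)=C\min\{1,(l/(sV^2))^n\}.
\]
If $s\le1/\log R$, then $V^m\le CR^{m-2n}$. Otherwise $V^m\pi(s)\le Cl^{2n}V^{m-2n}$. In both cases $\varpi\,l^mV^m\pi(s)\le Cl^{-m}$. So $A_R$ contributes at most $Cl^{-m}$ to $|b|_{0;m}^m$ and to $[b]_{\al;m/(1+\al)}^{m/(1+\al)}$, and these bounds are summable over $R$.

\subsection{The trajectories}
Fix $\om\in A_R$. On an auxiliary probability space, with expectation $\hat\E$ and Brownian motion $\be$, let
\[
\md X=b(X,2-s)\vd s+\md\be_s,\qquad\Xi(s)=\int_0^s\me^{-\int_{s'}^sV^2}\md\be_{s'} .
\]
We call a quantity \emph{negligible} if it is $O(R^{-j})$ for every $j$. Since $\dot V\le V^3/2$ for large $R$, each component of $\Xi(s)$ has variance at most $V(s)^{-2}$. Gaussian tail bounds on a grid of mesh $R^{-3}$ show that the event
\[
\mathcal G=\{|\Xi(s)|\le\rho(s)/10\text{ for all }s\in[0,1]\}
\]
has a complement of negligible probability.

As long as $X$ remains in the core of one trap from time $s_1$ on,
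\[
X(s)-z(s)=\Xi(s)+\me^{-\int_{s_1}^sV^2}\bigl(X(s_1)-z(s_1)-\Xi(s_1)\bigr).
\]
Let $X(0)=0$ and suppose that $\mathcal G$ occurs. Then $|X-z|\le\rho/10$ for $s\le1/2$, and for all $s$ in case (F). In case (G) we argue by induction on the phases. The path starts each first phase within $11\rho$ of $P$, and each other phase within $\rho$ of a centre. It stays in the corresponding core, and it ends the phase within $\rho$ of that centre. In particular, during the second phase of cycle $j$ it is within $2\rho$ of $Q$ if $\xi_j>0$, and within $2\rho$ of $P$ otherwise.

Now let $h=10l/R_0$ and $X(0)=-ihe_1$ with $i\in\{1,2,3\}$. At time $s$, the support of $b$ and the supports of the free terms used in (i) below lie in $\{x^1\ge sR_0-h/2\}$. The path is a Brownian motion until it enters this set, and it does so with probability at most $\me^{-R_0h}$, which is negligible.

\subsection{Proof of Theorem \ref{sharp}}
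(i) Let $\nu=0$. Suppose first that $n/p-\al\ge1/2$. Use (F), with $g=0$ and
\[
f=H\chi\Bigl(\frac{x-P}\rho\Bigr)\one_{1/2<s\le1},\qquad H=\varpi^{-1/p}R^{2n/p-\al}l^{-n}.
\]
The event $A_R$ contributes at most $C(HR^\al)^p\varpi(l/R^2)^n=Cl^{n-np}$ to $|f|_{\al;p}^p$, which is summable. We have $u(x,2)=\hat\E\int_0^1f(X,2-s)\vd s$ with $X(0)=x$. Thus, up to negligible errors, $u(0,2)/H$ equals $1/2$ and $u(-ihe_1,2)/H$ vanishes.

Suppose next that $n/p-\al<1/2$. Use (G), with $f=0$. Let $g=Hg_0$ during the second phases and $g=0$ otherwise, where
\[
g_0(x)=\chi(4(x-Q)),\qquad H=\varpi^{-1/p}R^{n/p}l^{-1}.
\]
The contribution of $A_R$ to $|g|_{1+\al;p}^p$ is at most $Cl^{-p}$. Let $(t_j',t_j'']$ be the second phase of cycle $j$ in true time, and $W_j(t)=w_t-w_{t_j'}$. On this interval $u-Hg_0W_j$ solves a parabolic equation without noise, with free term $HW_j\cL g_0$. Hence
\[
u(x,2)=H\,\hat\E\sum_j\Bigl[g_0\bigl(X(2-t_j'')\bigr)\xi_j+\int_{t_j'}^{t_j''}W_j(t)(\cL g_0)\bigl(X(2-t),t\bigr)\vd t\Bigr].
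\]
The function $g_0$ equals $1$ near $Q$ and $0$ near $P$, and $|\cL g_0|\le CR^2$. So, up to negligible multiples of $\sup|w|$, the quantity $u(0,2)/H$ equals $\sum_j\xi_j^+$ and $u(-ihe_1,2)/H$ vanishes. Moreover, $\E\sum_j\xi_j^+\ge C^{-1}R^{1/2}$.

In both cases the third difference
\[
\mathfrak d=u(0,2)-3u(-he_1,2)+3u(-2he_1,2)-u(-3he_1,2)
\]
satisfies $\E(|\mathfrak d|\mid A_R)\ge C^{-1}\varpi^{-1/p}R^\kappa l^{-n}$. On the other hand, $\|\mathfrak d\|_{L^\ga_\om}\le Ch^{2+\al}|u|_{2+\al;\ga}$. Therefore
\[
|u|_{2+\al;\ga}\ge C^{-1}h^{-2-\al}\varpi^{1/\ga-1/p}R^\kappa l^{-n}\ge C^{-1}R^{(m-2n)(\Gamma-1/\ga)-C'\eps},
\]
where $C'$ does not depend on $\eps$. If $1/\ga<\Gamma$ and $\eps$ is small, the right-hand side tends to infinity with $R$. This proves (i).

(ii) Use (G), constructed with $m=4n$, but now take $\Prob(A_R)=\exp(-R^{1/4})$. Let $\nu=g_0$ during the second phases and $\nu=0$ otherwise. Let $g=0$ and $f=\one_{t<1}$ on $A_R$, so that $u(\cdot,1)=1$ there. Then \eqref{H} holds for every $m$.

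During a second phase, $U=\me^{-g_0W_j}u$ solves
\[
\partial_tU=\cL U+W_jDg_0\cdot DU+\Bigl(W_j\cL g_0+\tfrac12W_j^2|Dg_0|^2-\tfrac12g_0^2\Bigr)U .
\]
In the cores of the two traps the drift is unchanged and the potential equals $-g_0^2/2$. Keeping only the event $\mathcal G$ in the Feynman--Kac formula, we find
\[
u(0,2)\ge\tfrac12\exp\Bigl(\sum\nolimits_j\xi_j^+-\tfrac12\Bigr)\quad\text{on }A_R .
\]
By Jensen's inequality,
\[
\E|u(0,2)|^\ga\ge C^{-1}\sum_R\exp\bigl(C^{-1}\ga R^{1/2}-R^{1/4}\bigr)=\infty .
\]
This proves (ii). \qed

\end{document}
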